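\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\RE}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Sun--Zhou formulae]{A short proof of the Sun--Zhou formulae for series involving central binomial coefficients and harmonic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Binomial coefficients, harmonic numbers, Eichler integrals, Epstein zeta functions.\\ \indent\textit{MSC 2020}: 11B65, 11F67, 11M06}

\begin{abstract}
Sun and Zhou expressed series involving $\binom{2k}k^3$ and harmonic numbers of orders $2$ and $3$ through Eichler integrals and Epstein zeta functions. We prove both of their theorems by one short argument. Taking first differences of the harmonic numbers shows that the third derivative of each normalized series is a combination of Eisenstein series or their derivatives, which can be integrated term by term. No hypergeometric deformations or integrals over products of elliptic integrals are needed, and all constants of integration vanish. We also recover eight evaluations conjectured by Sun, such as
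\[
\sum_{k=0}^\infty\binom{2k}k^3\left[\mathsf H_{2k}^{(3)}-\frac{43}{352}\mathsf H_k^{(3)}\right]\frac{42k+5}{4096^k}=\frac{555\zeta(3)}{77\pi}-\frac{32L_{-4}(2)}{11}.
\]
\end{abstract}
\maketitle

\section{Introduction}

The numbers $a_k:=\binom{2k}k^3$ occur in four classical series for $1/\pi$ of Bauer--Ramanujan type (see \cite[Chapter 14]{Cooper}), namely
\begin{equation}\label{eq:Rama}
\sum_{k=0}^\infty a_k\ell(k)x^k=C,
\end{equation}
with $x$, $\ell(k)$ and $C$ as in Table \ref{tab:1}. Put $\mathsf H_k^{(m)}:=\sum_{0<n\le k}n^{-m}$ and $L_d(s):=\sum_{n\ge1}\big(\frac dn\big)n^{-s}$. For each row of the table, Sun \cite{SunMO,Sun} conjectured the two companions
\begin{align}
\sum_{k=0}^\infty a_k\Big[\mathsf H_{2k}^{(2)}-\big(\tfrac14+r\big)\mathsf H_k^{(2)}-S\Big]x^k&=0,\label{eq:Sun2}\\
\sum_{k=0}^\infty a_k\Big[\mathsf H_{2k}^{(3)}-\big(\tfrac18-\check r\big)\mathsf H_k^{(3)}\Big]\ell(k)x^k&=T.\label{eq:Sun3}
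\end{align}
Naslund proved the first case of \eqref{eq:Sun2}. The first case of \eqref{eq:Sun3} is due to Wei and Xu, and the next two to Li and Chu; references are given in \cite[\S1]{SZ}. Sun and Zhou \cite{SZ} obtained all eight identities from two theorems in which $x$ varies. Our purpose is to give a simpler proof of these theorems.

\begin{table}[h]
\caption{Data for \eqref{eq:Rama}--\eqref{eq:Sun3}}\label{tab:1}
{\small\renewcommand{\arraystretch}{1.6}
$\begin{array}{c|ccc|cc|cc}\hline\hline
z&x&\ell(k)&C&r&S&\check r&T\\\hline
\frac12+\frac i{\sqrt2}&-\frac1{64}&4k+1&\frac2\pi&\frac14&\frac{5\pi^2-48L_{-8}(2)}{24}&\frac18&\frac{15\zeta(3)}{4\pi}-2L_{-4}(2)\\
\frac{\sqrt3i}2&\frac1{256}&6k+1&\frac4\pi&\frac1{16}&\frac{11\pi^2-135L_{-3}(2)}{96}&\frac1{64}&\frac{25\zeta(3)}{8\pi}-L_{-4}(2)\\
\frac12+i&-\frac1{512}&6k+1&\frac{2\sqrt2}\pi&\frac1{16}&\frac{11\pi^2-120L_{-4}(2)}{96}&\frac1{64}&\frac{57\zeta(3)}{16\sqrt2\pi}-L_{-8}(2)\\
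\frac{\sqrt7i}2&\frac1{4096}&42k+5&\frac{16}\pi&\frac1{46}&\frac{86\pi^2-735L_{-7}(2)}{1104}&\frac1{352}&\frac{555\zeta(3)}{77\pi}-\frac{32L_{-4}(2)}{11}\\\hline\hline
\end{array}$}
\end{table}

For $z$ in the upper half-plane, write $y:=\I z$, $\tau:=z+\frac12$ and $q:=e^{2\pi iz}$. With the modular lambda function $\lambda$, set
\[
\alpha:=\lambda(2z)=\frac{16\,\eta(z)^8\eta(4z)^{16}}{\eta(2z)^{24}},\qquad x:=\frac{\alpha(1-\alpha)}{16},\qquad \xi:=1-2\alpha .
\]
The classical singular values of $\lambda$ match the first two columns of Table \ref{tab:1}. Writing $\sigma_m(n):=\sum_{d\mid n}d^m$, we use the Eisenstein series
\begin{gather*}
E_2(z):=1-\frac3{\pi y}-24\sum_{n\ge1}\sigma_1(n)q^n,\qquad
E(z,s):=\frac1{2\zeta(2s)}\sum_{(m,n)\in\mathbb Z^2\smallsetminus\{0\}}\frac{y^s}{|mz+n|^{2s}},\\
E_4(z):=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad E_6(z):=1-504\sum_{n\ge1}\sigma_5(n)q^n,
\end{gather*}
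where $E(z,s)$ is also called the Epstein zeta function. We further need the Eichler integrals
\[
\mathscr E_4(z):=\int_z^{i\infty}[1-E_4(w)](w-z)^2\,dw,\qquad
\mathscr E_6(z):=\int_z^{i\infty}[1-E_6(w)](w-z)^4\,dw,
\]
and the function denoted by $R_{-1/2}(1-2\alpha_4(z))$ in \cite{SZ}:
\begin{equation}\label{eq:Rdef}
R:=-\frac{16[E_2(4z)^2-E_4(4z)]-[E_2(z)^2-E_4(z)]}{2[4E_2(4z)-E_2(z)]^2}.
\end{equation}
To a sequence $h(k)$ we attach
\[
\mathscr Q[h]:=\frac{\sum_{k\ge0}a_kh(k)x^k}{\sum_{k\ge0}a_kx^k},\qquad
\mathscr R[h]:=\sum_{k\ge0}a_kh(k)\frac{2\xi k+R}{y}x^k .
\]
We abbreviate these to $\mathscr Q_j$ and $\mathscr R_j$ when $h$ is one of
\[
h_1(k):=\mathsf H_{2k}^{(2)}-\tfrac14\mathsf H_k^{(2)},\quad h_2(k):=\mathsf H_k^{(2)},\quad
h_3(k):=\mathsf H_{2k}^{(3)}-\tfrac18\mathsf H_k^{(3)},\quad h_4(k):=\mathsf H_k^{(3)}.
\]
Call $z$ \emph{admissible} if $\RE z=0$ and $y\ge\frac12$, or if $\RE z=\frac12$ and $y\ge\frac1{\sqrt2}$. At the single point $z=\frac i2$, the symbol $\mathscr R_j$ in the theorems means the limit as $y\downarrow\frac12$.

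\begin{theorem}[{\cite[Theorem 1.1]{SZ}}]\label{thm:2}
Let $z$ be admissible.

\emph{(a)} We have
\begin{align}
\mathscr Q_1&=\frac{7\zeta(3)}{4\pi y}-\frac{\pi^2[4E(\tau,2)-E(2z,2)]}{90}-\frac{\pi^2i[8\mathscr E_4(\tau)-\mathscr E_4(2z)]}{120y},\label{eq:Q1}\\
\mathscr Q_2&=-\frac{2\pi^2y^2}3-\frac{2\zeta(3)}{\pi y}-\frac{2\pi^2[E(\tau,2)-4E(2z,2)]}{45}-\frac{\pi^2i[\mathscr E_4(\tau)-2\mathscr E_4(2z)]}{15y}.\label{eq:Q2}
\end{align}

\emph{(b)} We have
\begin{align}
\mathscr R_1&=\frac{\mathscr Q_1}{\pi y^2}-\frac{\pi i[2\mathscr E_4''(\tau)-\mathscr E_4''(2z)]}{30y},\label{eq:R1}\\
\mathscr R_2&=\frac{\mathscr Q_2}{\pi y^2}-\frac{\pi i[\mathscr E_4''(\tau)-8\mathscr E_4''(2z)]}{15y}.\label{eq:R2}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{SZ}}]\label{thm:3}
Let $z$ be admissible.

\emph{(a)} We have
\begin{align}
\mathscr Q_3&=\frac{\pi^3i[\mathscr E_6''(2z)-8\mathscr E_6''(\tau)]}{1512},\label{eq:Q3}\\
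\mathscr Q_4&=\frac{\pi^3i[\mathscr E_6''(\tau)-8\mathscr E_6''(2z)]}{189}-\frac{\pi^3i[4\mathscr E_4(z)-\mathscr E_4(4z)]}{15}.\label{eq:Q4}
\end{align}

\emph{(b)} We have
\begin{align}
\mathscr R_3&=\frac{\pi^2i[\mathscr E_6''(2z)-8\mathscr E_6''(\tau)]}{1512y^2}+\frac{\pi^2[\mathscr E_6'''(2z)-4\mathscr E_6'''(\tau)]}{756y},\label{eq:R3}\\
\mathscr R_4&=\frac{8\pi^2y}3-\frac{6\zeta(3)}{\pi y^2}-\frac{8\pi^2[E(4z,2)-E(z,2)]}{45y}\notag\\
&\qquad+\frac{\pi^2i[\mathscr E_6''(\tau)-8\mathscr E_6''(2z)]}{189y^2}+\frac{\pi^2[\mathscr E_6'''(\tau)-16\mathscr E_6'''(2z)]}{189y}.\label{eq:R4}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
The identities \eqref{eq:Sun2} and \eqref{eq:Sun3} hold for all four rows of Table \ref{tab:1}.
\end{corollary}

\begin{remark}
These statements contain two necessary corrections to \cite{SZ}. First, the last denominator in \eqref{eq:R4} is misprinted there as $189y^2$; the special values in \cite{SZ} agree with $189y$. Second, parts (b) are false at $z=\frac i2$ if the series is summed at that point, so the limit is required. We prove this at the end of \S\ref{subsec:ODE}.
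\end{remark}

\begin{remark}
It is a known technique to solve an inhomogeneous Picard--Fuchs equation by integrating a modular form; see Beukers \cite{Beukers} and Yang \cite[Lemma 1]{Yang}. The closest earlier work is that of Cohen, Sun and Zhou \cite[\S2.1.1]{CSZ}. They use the operator identity \eqref{eq:Bol} below, together with the Fourier expansion of $E(z,2)$, for a different problem, in which $k$ is shifted to $k+\varepsilon$ in Ramanujan's series. The passage from parts (a) to parts (b) by one differentiation follows \cite{SZ,Zhou}. What we add is that the harmonic sums need not be viewed as deformations at all. Their first differences give inhomogeneous equations directly, and for order $2$ the right-hand sides are exact derivatives.
\end{remark}

In \S\ref{sec:gen}, we treat general weights $h(k)$. Theorems \ref{thm:2} and \ref{thm:3} follow in \S\ref{subsec:pf2} and \S\ref{subsec:pf3}. The material in \S\ref{subsec:sp2} and \S\ref{subsec:sp3} is needed only for Corollary \ref{cor}. In \S\ref{sec:disc}, we compare our argument with the original one.

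\section{Infinite series involving $\binom{2k}k^3$ and general weights}\label{sec:gen}

In \S\ref{subsec:classical}, we list the classical formulae on which the two theorems rest. In \S\ref{subsec:ODE}, we compute the third derivative of $\mathscr Q[h]$ and express $\mathscr R[h]$ through $\mathscr Q[h]$.

\subsection{Theta functions and Eisenstein series}\label{subsec:classical}

Put
\[
D:=q\frac d{dq}=\frac1{2\pi i}\frac d{dz},\qquad \theta:=\sum_{n\in\mathbb Z}q^{n^2},\qquad f:=\theta^4 .
\]
The functions $\alpha=16q+O(q^2)$ and $f$ are holomorphic for $|q|<1$, and $f$ has no zeros there. We use four standard facts.

\smallskip
(i) \emph{Jacobi's inversion} \cite[Chapter 17]{RN3}, \cite{BB}. As $q$ increases from $0$ to $1$, so does $\alpha$, with the values $3-2\sqrt2$ at $q=e^{-\sqrt2\pi}$ and $\frac12$ at $q=e^{-\pi}$. On this interval $\theta^2=\frac2\pi\mathbf K(\sqrt\alpha)$ and $z\theta^2=\frac i\pi\mathbf K(\sqrt{1-\alpha})$, where $\mathbf K$ is the complete elliptic integral. Both functions therefore solve Legendre's equation
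\begin{equation}\label{eq:Leg}
\frac d{d\alpha}\left[\alpha(1-\alpha)\frac{dP}{d\alpha}\right]=\frac P4 .
\end{equation}
Moreover $D\alpha=\alpha(1-\alpha)f$, so $Dx=\xi xf$. The substitution $q\mapsto-q$, that is $z\mapsto\tau$, replaces $(\alpha,f)$ by $\big(\frac\alpha{\alpha-1},(1-\alpha)f\big)$.

\smallskip
(ii) \emph{Ramanujan's evaluations} \cite[Chapter 17, Entry 13]{RN3}:
\begin{align*}
E_4(z)&=(1+14\alpha+\alpha^2)f^2,&E_6(z)&=(1+\alpha)(1-34\alpha+\alpha^2)f^3,\\
E_4(2z)&=(1-16x)f^2,&E_6(2z)&=(1+8x)\xi f^3,\\
E_4(4z)&=(1-\alpha+\tfrac1{16}\alpha^2)f^2.
\end{align*}
Under $q\mapsto-q$, the first line becomes
\[
E_4(\tau)=(1-256x)f^2,\qquad E_6(\tau)=(1+512x)\xi f^3 .
\]

(iii) \emph{Jacobi's four-square formula and Ramanujan's differential equation} \cite[\S\S3.1, 5.1]{Zagier}. The holomorphic function $\widetilde E_2:=E_2+\frac3{\pi y}$ satisfies
\[
4\widetilde E_2(4z)-\widetilde E_2(z)=3f,\qquad 12D\widetilde E_2=\widetilde E_2^2-E_4 .
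\]
Thus $E_2^2-E_4=\big(12D-\frac6{\pi y}\big)\widetilde E_2+\frac9{\pi^2y^2}$. The fraction in \eqref{eq:Rdef} then has numerator $\big(12D-\frac6{\pi y}\big)(3f)$ and denominator $18f^2$, so
\begin{equation}\label{eq:R}
R=\frac1{\pi yf}-\frac{2Df}{f^2}.
\end{equation}

(iv) \emph{The Fourier expansion of $E(w,2)$} \cite[\S3.4]{Iwaniec}. For $v:=\I w>0$,
\begin{equation}\label{eq:Fourier}
E(w,2)=v^2+\frac{45\zeta(3)}{\pi^3v}+\frac{90}{\pi^3v}\RE\sum_{n\ge1}\frac{\sigma_3(n)}{n^3}(1+2\pi nv)e^{2\pi inw}.
\end{equation}

It is convenient to name the $q$-series
\[
A_m(z):=\sum_{n\ge1}\sigma_3(n)n^{m-3}q^n,\qquad B_m(z):=\sum_{n\ge1}\sigma_5(n)n^{m-3}q^n .
\]
Then $D$ raises the index $m$ by one, while $E_4=1+240A_3$ and $E_6=1-504B_3$. Termwise integration in the definitions of $\mathscr E_4$ and $\mathscr E_6$ gives
\begin{equation}\label{eq:dict}
A_0=-\frac{\pi^3i}{60}\mathscr E_4,\quad A_2=\frac{\pi i}{240}\mathscr E_4'',\quad B_0=\frac{\pi^3i}{1512}\mathscr E_6'',\quad B_1=\frac{\pi^2}{3024}\mathscr E_6'''.
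\end{equation}
When $2\RE w\in\mathbb Z$, the sum in \eqref{eq:Fourier} is real, and hence
\begin{equation}\label{eq:A}
\mathcal A(w):=A_0(w)+2\pi vA_1(w)=\frac{\pi^3v}{90}\big[E(w,2)-v^2\big]-\frac{\zeta(3)}2 .
\end{equation}
For admissible $z$, this applies to $w=z,\tau,2z,4z$.

\subsection{First differences and third derivatives}\label{subsec:ODE}

For a bounded sequence $h$, write $Y:=\sum_{k\ge0}a_kh(k)x^k$. Put $\vartheta:=x\frac d{dx}$, so that $D=\xi f\vartheta$.

\begin{lemma}\label{lem:main}
Near $q=0$, we have $\sum_{k\ge0}a_kx^k=f$ \emph{(Clausen's identity)} and
\begin{equation}\label{eq:main}
D^3\mathscr Q[h]=\xi f^2\sum_{k\ge1}k^3a_k\,[h(k)-h(k-1)]\,x^k .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathscr L:=\vartheta^3-8x(2\vartheta+1)^3$. The recurrence
\begin{equation}\label{eq:rec}
k^3a_k=8(2k-1)^3a_{k-1}
\end{equation}
gives
\begin{equation}\label{eq:LY}
\mathscr LY=\sum_{k\ge1}k^3a_k\,[h(k)-h(k-1)]\,x^k .
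\end{equation}

Now let $q>0$ be small, and put $\delta:=\alpha(1-\alpha)\frac d{d\alpha}=\xi\vartheta=f^{-1}D$. From $\xi^2=1-64x$ we get $\delta^2=(1-64x)\vartheta^2-32x\vartheta$, and then
\[
\xi\mathscr L=\delta^3-16x\delta-8\xi x .
\]
Equation \eqref{eq:Leg} reads $\delta^2P=4xP$. A product $p=P_1P_2$ of two solutions satisfies $\delta^2p=8xp+2\,\delta P_1\,\delta P_2$, and so $\delta^3p=8\xi xp+16x\,\delta p$. By (i), $\mathscr L$ therefore annihilates $f$, $zf$ and $z^2f$. The operator $u\mapsto\xi f^2\mathscr L(fu)$ has leading term $D^3$ and annihilates $1$, $z$ and $z^2$. These properties determine it:
\begin{equation}\label{eq:Bol}
\xi f^2\mathscr L(fu)=D^3u .
\end{equation}

Since $x=q+O(q^2)$, the function $f$ is a power series in $x$ with constant term $1$. The equation $\mathscr Lf=0$ forces its coefficients to obey \eqref{eq:rec}, so $f=\sum a_kx^k$. Finally, take $u=Y/f$ in \eqref{eq:Bol} and use \eqref{eq:LY}.
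\end{proof}

\begin{lemma}\label{lem:ext}
Let $h$ be bounded and monotone. Suppose that $\mathscr Q[h]$ agrees near $q=0$ with a function $U$ holomorphic for $|q|<1$. Then $\mathscr Q[h]=U$ at every admissible $z$, and
\begin{equation}\label{eq:RU}
\mathscr R[h]=\frac U{\pi y^2}+\frac{2DU}y
\end{equation}
at every admissible $z\ne\frac i2$. At $z=\frac i2$, \eqref{eq:RU} holds in the limit $y\downarrow\frac12$.
\end{lemma}

\begin{proof}
The admissible points correspond to the nonzero $q\in[-e^{-\sqrt2\pi},e^{-\pi}]$. By (i), $\alpha$ increases on this interval from $\frac{1-\sqrt2}2$ to $\frac12$, so $64x$ increases from $-1$ to $1$. Since $a_k=O(64^kk^{-3/2})$, the series $Y$ and $\sum a_kx^k$ are analytic in the interior of the interval and continuous up to its ends. Hence $Y=fU$ and $\sum a_kx^k=f$ throughout, which gives $\mathscr Q[h]=U$.

In the interior, \eqref{eq:R} yields
\[
y\mathscr R[h]=2\xi\vartheta Y+RY=\frac{2D(fU)}f+\left(\frac1{\pi yf}-\frac{2Df}{f^2}\right)fU=2DU+\frac U{\pi y}.
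\]
The right-hand side is continuous at both ends, which settles the limit at $z=\frac i2$. At the other end, $x=-\frac1{64}$. By \eqref{eq:rec}, $ka_k64^{-k}$ decreases to $0$ for $k\ge1$, so $\sum ka_kh(k)x^k$ converges there by the tests of Leibniz and Abel. Abel's limit theorem extends \eqref{eq:RU} to this point.
\end{proof}

\begin{remark}
At $z=\frac i2$ we have $\xi=0$, so the series $\mathscr R_j$ sums to $RY/y$. However, $h_j(k)\ge1$ for $k\ge1$, and so for $0<q<e^{-\pi}$ we have $\xi\vartheta Y\ge\xi\vartheta f=Df/f$. The last quotient is continuous and positive at $q=e^{-\pi}$. Thus the limit of $\mathscr R_j$ is strictly larger than the sum of the series at $z=\frac i2$.
\end{remark}

\section{Infinite series involving $\binom{2k}k^3$ and second-order harmonic numbers}

In \S\ref{subsec:pf2}, we apply the two lemmas to $h_1$ and $h_2$. In \S\ref{subsec:sp2}, we specialize to the points of Table \ref{tab:1}.

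\subsection{Eichler integrals of weight $4$}\label{subsec:pf2}

Each of $h_1,\dots,h_4$ is bounded and increasing, with $h_j(0)=0$. Hence $\mathscr Q_j$ is a power series in $q$ without constant term. The operator $D$ is injective on such series, so no constants of integration can arise.

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) The first differences of $h_1$ and $h_2$ are $(2k-1)^{-2}$ and $k^{-2}$. By \eqref{eq:rec}, the sum in \eqref{eq:main} equals $8x(2\vartheta+1)f$ for $h_1$ and $\vartheta f$ for $h_2$. Using $\xi f\vartheta=D$ and $Dx=\xi xf$, we find
\[
D^3\mathscr Q_1=8x(2fDf+\xi f^3)=D(8xf^2),\qquad D^3\mathscr Q_2=fDf=\tfrac12D(f^2).
\]
The formulae for $E_4(2z)$ and $E_4(\tau)$ in (ii) give
\[
xf^2=A_3(2z)-A_3(\tau),\qquad f^2=1+256A_3(2z)-16A_3(\tau).
\]
Put $\kappa_1:=2$ and $\kappa_2:=32$. Termwise integration shows that
\begin{equation}\label{eq:q2}
\mathscr Q_j=\kappa_jA_1(2z)-8A_1(\tau)\qquad(j=1,2)
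\end{equation}
near $q=0$, and so at every admissible $z$ by Lemma \ref{lem:ext}. Eliminating $A_1$ with \eqref{eq:A}, we obtain
\begin{equation}\label{eq:Qj}
\begin{split}
\mathscr Q_j={}&\frac{\pi^2}{180}\big[\kappa_jE(2z,2)-8E(\tau,2)-(4\kappa_j-8)y^2\big]\\
&+\frac{(16-\kappa_j)\zeta(3)}{8\pi y}+\frac{16A_0(\tau)-\kappa_jA_0(2z)}{4\pi y}.
\end{split}
\end{equation}
By \eqref{eq:dict}, this is \eqref{eq:Q1} for $j=1$ and \eqref{eq:Q2} for $j=2$.

(b) From \eqref{eq:q2} and \eqref{eq:dict},
\[
2D\mathscr Q_j=4\kappa_jA_2(2z)-16A_2(\tau)=-\frac{\pi i}{60}\big[4\mathscr E_4''(\tau)-\kappa_j\mathscr E_4''(2z)\big].
\]
Now \eqref{eq:RU} gives \eqref{eq:R1} and \eqref{eq:R2}.
\end{proof}

\subsection{Special values}\label{subsec:sp2}

For Corollary \ref{cor} we need the Epstein zeta values in Table \ref{tab:2}. They come from the lattice sums of Glasser and Zucker \cite[Table VI]{GZ}, and are collected in \cite[Tables 1 and 2]{SZ}. The argument in this subsection is that of Sun and Zhou.

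\begin{table}[h]
\caption{Epstein zeta values}\label{tab:2}
{\small\renewcommand{\arraystretch}{1.6}
$\begin{array}{c|ccc|c}\hline\hline
z&\pi^2E(\tau,2)&\pi^2E(2z,2)&\pi^2[E(4z,2)-E(z,2)]&\pi^3E(\tau,3)\\\hline
\frac12+\frac i{\sqrt2}&30L_{-8}(2)&30L_{-8}(2)&45\sqrt2L_{-4}(2)&\frac{2835}{32}\zeta(3)\\
\frac{\sqrt3i}2&\frac{135}4L_{-3}(2)&\frac{405}8L_{-3}(2)&60\sqrt3L_{-4}(2)&\frac{105}2\zeta(3)\\
\frac12+i&30L_{-4}(2)&\frac{105}2L_{-4}(2)&90\sqrt2L_{-8}(2)&\frac{945}{16}\zeta(3)\\
\frac{\sqrt7i}2&\frac{105}4L_{-7}(2)&\frac{525}8L_{-7}(2)&\frac{720}{\sqrt7}L_{-4}(2)&\frac{540}7\zeta(3)\\\hline\hline
\end{array}$}
\end{table}

\begin{proof}[Proof of \eqref{eq:Sun2}]
We must show that $\mathscr Q_1-r\mathscr Q_2=S$. With $\Phi:=A_0+\frac12\zeta(3)$, \eqref{eq:Qj} gives
\begin{equation}\label{eq:S}
\begin{split}
\mathscr Q_1-r\mathscr Q_2={}&\frac{\pi^2}{90}\big[(1-16r)E(2z,2)-4(1-r)E(\tau,2)\big]+\frac{2\pi^2ry^2}3\\
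&+\frac{8(1-r)\Phi(\tau)-(1-16r)\Phi(2z)}{2\pi y}.
\end{split}
\end{equation}
The function $\Phi$ has period $1$, and Ramanujan's formula for $\zeta(3)$ \cite[Chapter 14, Entry 21(i)]{RN2} reads
\begin{equation}\label{eq:refl}
\Phi(w)-w^2\Phi(-1/w)=\frac{\pi^3i}{180}\cdot\frac{w^4-5w^2+1}w .
\end{equation}
Taking $w=\sqrt2i$, $\frac{1+\sqrt3i}2$ and $i$, we get
\[
2\Phi\big(\tfrac i{\sqrt2}\big)+\Phi(\sqrt2i)=\frac{\sqrt2\pi^3}{24},\qquad
\Phi\big(\tfrac{1+\sqrt3i}2\big)=\frac{\sqrt3\pi^3}{90},\qquad \Phi(i)=\frac{7\pi^3}{360}.
\]
In the last row, $\tau=\frac{1+\sqrt7i}2$ satisfies
\begin{equation}\label{eq:tau7}
\frac\tau2=-\frac1{\tau-1},\qquad\frac{\tau-1}2=-\frac1\tau,\qquad\tau-1=-\overline\tau .
\end{equation}
So \eqref{eq:refl} at $w=\tau$ and $w=\tau-1$ gives $\Phi(\frac\tau2)+\Phi(\frac{\tau-1}2)=-\frac34\Phi(\tau)+\frac{29\sqrt7\pi^3}{1440}$. Comparing Fourier coefficients, we also have $\Phi(2w)+4\Phi(\frac w2)+4\Phi(\frac{w-1}2)=9\Phi(w)$. Therefore $12\Phi(\tau)-\Phi(2z)=\frac{29\sqrt7\pi^3}{360}$.

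In the four rows, the last term of \eqref{eq:S} is thus $\frac{\pi^2}8$, $\frac{\pi^2}{12}$, $\frac{7\pi^2}{96}$ and $\frac{29\pi^2}{552}$. Adding the other terms from Table \ref{tab:2} gives $S$.
\end{proof}

\section{Infinite series involving $\binom{2k}k^3$ and third-order harmonic numbers}

In \S\ref{subsec:pf3}, we apply the same two lemmas to $h_3$ and $h_4$. In \S\ref{subsec:sp3}, we evaluate the resulting formulae using only the modularity of $E(w,3)$ and Table \ref{tab:2}.

\subsection{Eichler integrals of weight $6$}\label{subsec:pf3}

In analogy with \eqref{eq:A}, put
\begin{equation}\label{eq:B}
\mathcal B(w):=B_0(w)+2\pi vB_1(w)=\frac{\pi^3}{1512}\big[i\mathscr E_6''(w)+v\mathscr E_6'''(w)\big],\qquad v=\I w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(a) The first differences of $h_3$ and $h_4$ are $(2k-1)^{-3}$ and $k^{-3}$. The sum in \eqref{eq:main} is now $8xf$ for $h_3$ and $f-1$ for $h_4$, so
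\[
D^3\mathscr Q_3=8x\xi f^3,\qquad D^3\mathscr Q_4=\xi f^3-\xi f^2 .
\]
Linear combinations of the formulae in (ii) give
\begin{gather*}
x\xi f^3=B_3(2z)-B_3(\tau),\qquad \xi f^3=1+8B_3(\tau)-512B_3(2z),\\
\xi f^2=1+256A_3(4z)-16A_3(z).
\end{gather*}
By termwise integration and Lemma \ref{lem:ext},
\begin{align*}
\mathscr Q_3&=B_0(2z)-8B_0(\tau),\\
\mathscr Q_4&=8B_0(\tau)-64B_0(2z)+16A_0(z)-4A_0(4z)
\end{align*}
at every admissible $z$. By \eqref{eq:dict}, these are \eqref{eq:Q3} and \eqref{eq:Q4}.

(b) According to \eqref{eq:RU}, $\pi y^2\mathscr R_j$ results from applying $1+2\pi yD$ to the $q$-series just found. For $w=z,\tau,2z,4z$, this operator takes $A_0(w)$ to $\mathcal A(w)$ and $B_0(w)$ to $\mathcal B(w)$. Evaluating $16\mathcal A(z)-4\mathcal A(4z)$ by \eqref{eq:A}, we obtain
\begin{align}
\pi y^2\mathscr R_3&=\mathcal B(2z)-8\mathcal B(\tau),\label{eq:R3B}\\
\pi y^2\mathscr R_4&=8\mathcal B(\tau)-64\mathcal B(2z)+\frac{8\pi^3y^3}3-6\zeta(3)-\frac{8\pi^3y}{45}[E(4z,2)-E(z,2)].\label{eq:R4B}
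\end{align}
By \eqref{eq:B}, these are \eqref{eq:R3} and \eqref{eq:R4}.
\end{proof}

\subsection{Special values}\label{subsec:sp3}

The function $\mathcal B$ can itself be read off from an Epstein zeta function.

\begin{lemma}\label{lem:W}
Let $W(w):=\big(2+v\frac\partial{\partial v}\big)E(w,3)$. If $2\RE w\in\mathbb Z$, then
\[
\mathcal B(w)=\frac{\pi^3}{945}\big[5v^3-W(w)\big].
\]
\end{lemma}

\begin{proof}
For such $w$, the Fourier expansion \cite[\S3.4]{Iwaniec} is
\[
E(w,3)=v^3+\frac{2835\zeta(5)}{8\pi^5v^2}+\frac{945}{\pi^3}\sum_{n\ge1}\frac{\sigma_5(n)}{n^3}\left[1+\frac3{2\pi nv}+\frac3{(2\pi nv)^2}\right]e^{2\pi inw}.
\]
Apply the identity $\big(2+t\frac d{dt}\big)\big[(1+3t^{-1}+3t^{-2})e^{-t}\big]=-(1+t)e^{-t}$ with $t=2\pi nv$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Sun3}]
We first check that $\ell(k)=C\pi y(2\xi k+R)$ in each row. The coefficients of $k$ agree because $\xi=\sqrt{1-64x}$. Summed against $a_kx^k$, both sides give $C$, by \eqref{eq:Rama} and by \eqref{eq:RU} with $h=U=1$. As $f\ne0$, the constant terms agree as well. The left-hand side of \eqref{eq:Sun3} is therefore $C\pi y^2(\mathscr R_3+\check r\mathscr R_4)$.

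By \eqref{eq:R3B}, \eqref{eq:R4B} and Lemma \ref{lem:W},
\begin{equation}\label{eq:T}
\pi y^2(\mathscr R_3+\check r\mathscr R_4)=\frac{\pi^3\Delta}{945}-\check r\left\{6\zeta(3)+\frac{8\pi^3y}{45}[E(4z,2)-E(z,2)]\right\},
\end{equation}
where $\Delta:=8(1-\check r)W(\tau)-(1-64\check r)W(2z)$. Put $V(w):=2iv\,\partial E(w,3)/\partial w$, so that $W=2E(\cdot,3)+\RE V$. The modular invariance of $E(w,3)$ gives
\[
V(w+1)=V(w),\qquad V(-1/w)=(w/\overline w)V(w).
\]

In the first row, $V(\tau)=-V(2z)$ and $E(\tau,3)=E(2z,3)$, so $\Delta=28E(\tau,3)$.

In the second and third rows, $\check r=\frac1{64}$. Also $V(\tau)=0$, because $V$ vanishes at $\frac{1+\sqrt3i}2$ and at $i$. So $\Delta=\frac{63}4E(\tau,3)$.

For the last row, we use the Hecke relation
\[
E(2w,3)+E\big(\tfrac w2,3\big)+E\big(\tfrac{w-1}2,3\big)=\tfrac{33}4E(w,3).
\]
Applying $2iv\,\partial/\partial w$ shows that $V$ satisfies the same relation. By \eqref{eq:tau7} and $\tau/\overline\tau+\overline\tau/\tau=-\frac32$, it follows that $E(2z,3)=\frac{25}4E(\tau,3)$ and $V(2z)=\frac{39}4V(\tau)$. Hence
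\[
\Delta=\tfrac9{44}[39W(\tau)-4W(2z)]=\tfrac{63}{11}E(\tau,3).
\]

With Table \ref{tab:2}, the four values of \eqref{eq:T} are
\begin{align*}
&\tfrac{15}8\zeta(3)-\pi L_{-4}(2),&&\tfrac{25}{32}\zeta(3)-\tfrac\pi4L_{-4}(2),\\
&\tfrac{57}{64}\zeta(3)-\tfrac{\sqrt2\pi}4L_{-8}(2),&&\tfrac{555}{1232}\zeta(3)-\tfrac{2\pi}{11}L_{-4}(2).
\end{align*}
Multiplication by $C$ gives $T$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof in \cite{SZ} realizes each of the four sums as a parameter derivative of a separate ${}_3F_2$ or ${}_4F_3$ series. Variation of parameters turns these derivatives into integrals over products of elliptic integrals, which are then converted into $q$-series. For $\mathsf H_k^{(2)}$, that route requires constants of integration involving the constants of Euler and Catalan, special Epstein zeta values, and the reflection formula \eqref{eq:refl}. For $\mathsf H_k^{(3)}$, it requires a connection formula for ${}_4F_3$ obtained from residues.

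Here the single identity \eqref{eq:main} replaces all of those steps. Apart from the recurrence \eqref{eq:rec}, the proof of Theorems \ref{thm:2} and \ref{thm:3} uses only the classical facts (i)--(iv). It also shows where the arithmetic terms come from. Each $\mathscr Q_j$ is a plain $q$-series, and $\zeta(3)$ and $E(\cdot,2)$ appear only when that series is rewritten through \eqref{eq:A}.

\end{document}
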